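# Hybrid Arrays: How Many RF Chains Does a Prescribed Beam-Squint Loss Cost?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hybrid array is known to overcome beam squint, asymptotically and on average over the band, once it has $\alpha$ radio-frequency chains, where $\alpha$ is the number of symbols that fit on the aperture. This paper determines how many chains finite linear and planar arrays need for a prescribed loss $\epsilon$, with upper and lower bounds that match to second order. Both the average and the worst frequency are covered, and phase shifters alone attain the result. For an arbitrary geometry, $\alpha+(1+o(1))\pi^{-2}\log^2(1/\epsilon)$ chains suffice at every frequency, however large $\alpha$ is, and the constant $\pi^{-2}$ cannot be lowered. An open question on planar beamspace architectures is also settled.

## I. Introduction

Wideband transmission from a large array runs into a mismatch: the channel phases vary across the band while the analog weights do not. The resulting beam squint can be corrected digitally, but every radio-frequency (RF) chain devoted to that correction costs power and hardware.

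Do, Lee, Heath, and Lozano [1] identified the threshold for such correction as $\alpha$, the product of the bandwidth and the delay spread across the array. For continuous linear and rectangular apertures, they proved that the average loss with $\lceil p\alpha\rceil$ chains vanishes as $\alpha\to\infty$ if and only if $p\ge1$. Their planar result allows amplitude control, and they left open whether it holds for the phase-only beamspace architecture of [4]. The count $\lceil\alpha\rceil$ has since been carried to near-field linear and circular arrays [2], and Slepian subspaces provide a related dimension count for general arrays [3].

For a continuous linear aperture with unconstrained weights, the average loss is a tail sum of prolate eigenvalues, which are by now well understood [5]–[9]. Planar arrays lead to a different operator, and eigenvalue sums say little about the worst frequency or about phase-only weights. The standard way to emulate amplitude control with phase shifters doubles the number of chains [10]. This paper therefore addresses two questions:

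1. How many RF chains keep the loss below a given $\epsilon$, on average or at every frequency?
2. How many chains beyond $\alpha$ can ever be needed, if only phase shifters are available?

The first is answered by a single formula for linear and planar arrays (Theorem 2). The answer to the second depends on neither the aperture nor the bandwidth. For any array, in the near or far field,

$$
\text{bandwidth}\cdot\text{delay spread}\;+\;\frac{1+o(1)}{\pi^2}\,\log^2\frac1\epsilon \tag{1}
$$

chains keep the loss below $\epsilon$ at every frequency, with $o(1)$ vanishing as $\epsilon\to0$. Some arrays need that many even with amplitude control (Theorem 3).

Secs. II and III set up the model and the criteria. Sec. IV constructs the beamformers. Sec. V provides the converse and the count for linear and planar arrays, and resolves the question left in [1]. Sec. VI establishes (1), and Sec. VII concludes. Proofs are in the appendices.

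## II. System Model

### A. Array Model

An $N$-element array has a line-of-sight link to a single-antenna receiver over a bandwidth $W$. The propagation delays of the elements lie in a window of duration $T$, and $\alpha=WT$. Rescale that window to $I=[-\frac12,\frac12]$, let $t_n\in I$ be the delay of element $n$, and let $\mu$ be the empirical distribution of the $t_n$. The *depth* of $t\in I$ is $\frac12-|t|$.

For an $N_x\times N_y$ uniform planar array (UPA) in the far field,

$$
\alpha t_n=\Delta_x\Big(n_x-\frac{N_x-1}2\Big)+\Delta_y\Big(n_y-\frac{N_y-1}2\Big), \tag{2}
$$

where $\Delta_x,\Delta_y$ are the delays between neighbors in units of $1/W$. With $\alpha_x=N_x\Delta_x$ and $\alpha_y=N_y\Delta_y$, the window is $\alpha=\alpha_x+\alpha_y$, the threshold of [1]. A uniform linear array (ULA) has $\alpha_y=0$. For a UPA, $\eta=\min(\alpha_x,\alpha_y)/\alpha$ is positive and fixed. Uniform arrays are assumed to have $\Delta_x,\Delta_y\le\frac12$, which holds at half-wavelength spacing whenever $W$ does not exceed the carrier frequency $f_{\rm c}$.

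### B. Channel and Signal Model

Frequencies are written as $f_{\rm c}+fW$ with $f\in I$. The carrier phases can be absorbed by the analog stage, so the channel vector becomes $e_f(t)=e^{j2\pi\alpha ft}$.

With $K$ chains, the columns of the analog beamformer span a space $V$ of dimension at most $K$. As in [1], the best digital stage attains the gain $g(f)$ given by the squared norm of the projection of the channel onto $V$. The loss is thus

$$
\Lambda(f)=1-\frac{g(f)}N=\min_{v\in V}\int|e_f-v|^2\,d\mu . \tag{3}
$$

Averaging the weights of elements with equal delay does not increase the loss, hence $V$ may be regarded as a subspace of $L^2(\mu)$. Define

$$
F_v(z)=\int e^{j2\pi\alpha zt}\,\overline{v(t)}\,d\mu(t). \tag{4}
$$

Then $\Lambda(f)$ is the maximum of $|F_v(f)|^2$ over $v\perp V$ with $\|v\|\le1$. By Bessel's inequality, $\Lambda(f)\ge\sum_i|F_{v_i}(f)|^2$ for any orthonormal vectors $v_i\perp V$.

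## III. Measuring the Squint

### A. Two Criteria

Let $N_{\sf RF}(\epsilon)$ be the least number of chains for which

- $\int_I\Lambda(f)\,df\le\epsilon$, the average criterion of [1], labeled $b=1$; or
- $\max_{f\in I}\Lambda(f)\le\epsilon$, the every-frequency criterion, labeled $b=0$.

### B. Phase-Only Beamformers

A beamformer is *phase-only* if all its entries have unit modulus. An example is a bank of maximum ratio transmission (MRT) beams $e_{f_k}$ with real $f_k$. In the sequel, **every upper bound on $N_{\sf RF}(\epsilon)$ is attained by a phase-only beamformer, and every lower bound holds for unconstrained ones.**

Phase-only designs for disjoint subarrays can be merged at no cost. Indeed, $V_1\oplus V_2$ is spanned by the unit-modulus vectors $(v_1,\pm v_2)$ formed from the columns of the two designs, and a basis can be chosen among them. The chain counts add, and so do the contributions to (3).

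### C. Notation

Logarithms are natural, $x^+=\max(x,0)$, and

$$
L=\log\alpha,\quad \ell=\log\frac1\epsilon,\quad R=\ell+L,\quad \mathcal E=\ell+L\log L,\quad u(x)=\frac12-|x|+\frac1\alpha . \tag{5}
$$

Note that $L\log R\le\mathcal E$, $\ell\log R\le\ell\log\ell+L$, and $\int_Iu^{-1}\le2L$. Except in Theorems 1 and 3, $\alpha$ is taken to be large. The positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $\eta$ but not on $\alpha$, $\epsilon$, or $N$. Finally, $X\lessapprox Y$ means $X\le R^CY$.

## IV. Beamspace Architecture

### A. Elliptic Disposition of the Beams

Fix an integer $K>\alpha$ and draw the ellipse whose foci are $\alpha$ apart and whose perimeter is $2K$. Cut its upper half into $K$ unit arcs, project their midpoints onto the major axis, and identify that axis with the band. In formulas, let $q>0$ solve

$$
K=\alpha\int_0^{\pi/2}\sqrt{q+\sin^2\theta}\,d\theta \tag{6}
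$$

and, for $k=0,\dots,K-1$, let

$$
f_k=\frac{\cos\theta_k}2,\qquad \frac\alpha2\int_0^{\theta_k}\sqrt{q+\sin^2\theta}\,d\theta=k+\frac12 . \tag{7}
$$

The performance is governed by

$$
H=\frac{\pi\alpha q}2\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{1+q\sin^2\theta}},\qquad \frac{\pi^2\alpha q}{8\sqrt{1+q}}\le H\le\frac{\pi^2\alpha q}8 . \tag{8}
$$

**Theorem 1** (App. A). *For every array, every $\alpha>0$, and every integer $K>\alpha$, the MRT beams (7) attain*

$$
\max_{f\in I}\Lambda(f)\le\frac1{\sinh^2H}. \tag{9}
$$

For instance, $\alpha=16$ and $K=20$ give $q\approx0.185$ and $H\approx3.58$. The loss is then below $0.4\%$ at every frequency, whatever the geometry.

App. A also shows that, for $1\le H_0=O(\alpha)$, one can arrange $H_0\le H=O(H_0)$ and $q\asymp H_0/\alpha$ with

$$
K\le\alpha+\frac{2H_0}{\pi^2}\log\frac\alpha{H_0}+O(H_0). \tag{10}
$$

The same elliptic integrals appear in the decay of prolate eigenvalues [6], and conformal maps were used to place quadrature nodes in [11].

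### B. Shaping the Loss

Fewer beams suffice if few elements lie near the ends of the delay window, or if more loss is tolerated near the band edges. The relevant pairing is between frequencies at depth $d/\alpha$ and elements at depth $1/d$. A profile $h(\log d)$ specifies how much suppression to buy at each scale $d$.

**Proposition 1** (App. C). *Let $M>0$ be nondecreasing on $(0,\infty)$, with $M(ky)\le k^2M(y)$ for $k\ge1$. Suppose that, for all $y>0$, the $\mu$-mass at depth at most $y$ is at most $M(y)$. Let $\ell=O(\alpha)$, and let $h$ be 2-Lipschitz on $[0,L]$ with $(\ell-3L)^+\le h\le\ell$. Then at most*

$$
\alpha+\frac1{\pi^2}\Big(\int_0^Lh-\ell\log\ell\Big)+O(\mathcal E) \tag{11}
$$

*MRT beams attain, for all $f\in I$,*

$$
\Lambda(f)\le L^{-2}M(1/d)\,e^{-h(\log d)},\qquad d=\alpha u(f). \tag{12}
$$

The additional beams cluster exponentially at the band edges. This device comes from the rational approximations of Newman [12] and Ganelius [13].

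## V. Linear and Planar Arrays

Set $a=1$ for a ULA and $a=2$ for a UPA.

### A. Continuous-Aperture Representation

Spreading each element uniformly over its cell moves its delay by at most $1/(2\alpha)$ and turns $\mu$ into a density $w$. For a ULA, $w=1$. For a UPA,

$$
w(t)=\frac1{1-\eta}\min\Big(1,\frac{1/2-|t|}{\eta}\Big). \tag{13}
$$

In both cases $w\le2$ and $w\asymp(\text{depth})^{a-1}$. Let $m(\epsilon)$ be the length of the centered interval that carries mass $1-\epsilon$ under $w$, namely

$$
\alpha\,m(\epsilon)=\begin{cases}\alpha_x+\alpha_y-2\sqrt{\epsilon\,\alpha_x\alpha_y}, & \epsilon\le\eta/(1-\eta),\\[2pt] (1-\epsilon)\max(\alpha_x,\alpha_y), & \text{otherwise.}\end{cases} \tag{14}
$$

### B. A Converse

The scales that make up (11) also contribute separately to a lower bound.

**Proposition 2** (App. D). *Let $a,b\in[0,2]$ be arbitrary. Let $w,\nu$ be any bounded weights on $I$ with $w\ge\max(w_0,Au^{a-1})$ and $\nu\ge\max(\nu_0,Bu^{b-1})$, for positive numbers $w_0,\nu_0,A,B$. Put*

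$$
\lambda=\frac{w_0\nu_0}\alpha,\qquad h(\sigma)=\log\frac{AB}\lambda-a\sigma-b(L-\sigma). \tag{15}
$$

*Let $\Sigma\subset[0,L]$ be a possibly empty interval on which $h\le\ell+O(1)$. Suppose that either*

*(i) $\nu(f)\ge2\nu_0$ whenever $\log(\alpha u(f))\in\Sigma$, or*

*(ii) $w(t)\ge2w_0$ whenever $-\log u(t)\in\Sigma$.*

*Then, for $d\mu=w\,dt$ and every $V$ of dimension at most $K$,*

$$
\int_I\nu\Lambda\ge\lambda\Big[\alpha-K+\frac1{\pi^2}\Big(\int_\Sigma h-\ell\log\ell\Big)-O(\mathcal E)\Big]. \tag{16}
$$

The proof inverts an averaged Cauchy matrix. For the unweighted problem, Cauchy-like structure was exploited in [7] and complex-analytic arguments in [14].

### C. Number of Required RF Chains

**Theorem 2** (App. E). *For a ULA ($a=1$) or a UPA ($a=2$), under either criterion $b\in\{0,1\}$, and uniformly for $e^{-\alpha}\le\epsilon\le\frac12$,*

$$
N_{\sf RF}(\epsilon)=\alpha\,m(\epsilon)+\frac1{\pi^2}\Big(\ell L_*-\frac{a+b}2L_*^2-\ell\log\ell\Big)+O(\ell+L\log L), \tag{17}
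$$

*where $L_*=\min(L,\ell/a)$. This holds with or without the phase-only constraint.*

Both bounds come from the profile

$$
h_*(\sigma)=\ell-a\sigma-b(L_*-\sigma),\qquad 0\le\sigma\le L_*, \tag{18}
$$

whose integral is $\ell L_*-\frac{a+b}2L_*^2$.

### D. Regular Beamspace Architecture

The architecture left open in [1] uses $K=\lceil p\alpha\rceil$ beams at $f_k=(k-\frac{K-1}2)/\alpha$. App. F shows that, on the continuous planar aperture considered there, its average gain for fixed $p>0$ satisfies

$$
\frac{g_{\sf avg}}N=\min(p,1)+O(\alpha^{-2/3}). \tag{19}
$$

The threshold is therefore $\alpha_x+\alpha_y$, as anticipated in [1]. Below the threshold, regular beams can be far from optimal. For $\alpha_x=\alpha_y$ and $p=\frac12$, they yield a limiting gain of $\frac12$, whereas Theorem 2 yields $\frac34$ at every frequency.

### E. Remarks

For fixed $\epsilon$, (17) reads $\alpha\,m(\epsilon)+O(L\log L)$, and the threshold of [1] corresponds to $m(0)=1$. The second term matters when $\epsilon$ decays as a power of $\alpha$ or faster. Up to the remainder, forgoing amplitude control costs nothing, while protecting every frequency costs $L_*^2/(2\pi^2)$ chains.

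The case $a=b=1$ with a continuous aperture and unconstrained weights concerns prolate eigenvalues only, and no novelty is claimed for it. It agrees with [5], [6], [9], and the eigenvalue count in [9] has a smaller remainder for $\ell=O(L)$.

## VI. Extensions

Define the *overhead* of a family of arrays as the supremum of $N_{\sf RF}(\epsilon)-\alpha$ over the family, with all apertures and bandwidths included. The family of all arrays allows arbitrary delays, so it covers conformal, sparse, and near-field settings with equal channel amplitudes.

**Theorem 3** (App. G). *As $\epsilon\to0$, with or without the phase-only constraint, the overhead equals*

$$
\frac{\ell^2}{\kappa\pi^2}+O(\ell\log\ell), \tag{20}
$$

*with $\kappa$ as follows.*

| Family | Every frequency | Average |
|---|---|---|
| All arrays | $\kappa=1$ | $\kappa=2$ |
| ULAs | $\kappa=2$ | $\kappa=4$ |
| UPAs with fixed $\eta$ | $\kappa=4$ | $\kappa=6$ |

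Equivalently, the smallest loss that $\lceil\alpha\rceil+N_{\sf s}$ chains can guarantee over the family is $\exp(-\pi\sqrt{\kappa N_{\sf s}}+O(\log N_{\sf s}))$. This is consistent with the numerical finding in [1] that one or two spare chains go a long way at any $\alpha$.

## VII. Conclusion

Beyond one RF chain per symbol on the aperture, the price of a loss $\epsilon$ is quadratic in $\log(1/\epsilon)$ at worst, regardless of the size of the array. Phase shifters suffice to pay it, and the leading constants are optimal for linear, planar, and arbitrary geometries.

The remainders in (17) and (20) are not claimed to be optimal and their constants have not been computed, so (9) is the result to use for dimensioning at moderate $\alpha$. As in [1], only the radiated power is constrained. Quantized phases, limits on the digital weights, and multipath remain to be studied.

## Appendix A

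Let $\beta=\frac12\sqrt{1+q}$. On the closed upper half-plane, define

$$
\phi(z)=\pi\alpha\int_0^z\sqrt{\frac{1+q-4\zeta^2}{1-4\zeta^2}}\,d\zeta,
$$

with the root positive on $(-\frac12,\frac12)$. Its boundary values are as follows.

- On $I$, it increases from $-\pi K/2$ to $\pi K/2$. This follows from $2\zeta=\cos\theta$ and (6).
- As $|x|$ goes from $\frac12$ to $\beta$, its real part is constant and its imaginary part rises from $0$ to $H$. This follows from $4\zeta^2=1+q\sin^2\theta$ and (8).
- For $|x|\ge\beta$, its imaginary part equals $H$.

The map $z=\beta\tanh(s/2)$ sends the strip $|\operatorname{Im}s|<\pi$ onto $\Omega=\mathbb C\setminus\{x\in\mathbb R:|x|\ge\beta\}$. Write $y=\operatorname{Im}z$. Since $\phi'=\pi\alpha+O(|z|^{-2})$ at infinity, $\operatorname{Im}\phi-\pi\alpha y$ is bounded and harmonic for $y>0$. Comparing boundary values gives $\operatorname{Im}\phi\ge\pi\alpha y+H\operatorname{Im}s/\pi$.

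The function $G=\cos(\phi-\pi K/2)$ is real on $(-\beta,\beta)$, so it extends analytically to $\Omega$ by reflection. It satisfies

$$
|G|\le1\ \text{ on }I,\qquad |G(z)|\ge\sinh\big(\pi\alpha|y|+H|\operatorname{Im}s|/\pi\big)\ \text{ on }\Omega. \tag{21}
$$

Moreover, $|G(x)|\ge1$ for $\frac12\le|x|<\beta$. Its only zeros in $\Omega$ are thus the simple zeros (7).

Let $\|v\|\le1$ with $v$ orthogonal to the beams. Then $F_v/G$ is analytic in $\Omega$, and $|F_v(z)|\le e^{\pi\alpha|y|}$. At every finite boundary point of $\Omega$, $\liminf|G|\ge\sinh H$. As $z\to\infty$, $|\operatorname{Im}s|\to\pi$ and (21) gives $\limsup|F_v/G|\le1/\sinh H$. By the maximum principle, $|F_v|\le|G|/\sinh H$ in $\Omega$, which proves (9).

For (10), put $q_0=8H_0/(\pi^2\alpha)$ and $q=q_0(1+q_0)$. Then (8) gives $H\ge H_0$, while (6) gives

$$
\frac K\alpha-1\le\int_0^{\pi/2}\min\Big(\sqrt q,\frac q{2\sin\theta}\Big)d\theta=\frac{q_0}4\log\frac1{q_0}+O(q_0).
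$$

Rounding $K$ up raises $q$ by $O(1/\alpha)$, because $dK/dq\ge c\alpha$ for bounded $q$. This proves (10).

## Appendix B

The following estimate serves both propositions. Let $\rho\ge0$ be 1-Lipschitz on $\mathbb R$, let $S$ be a finite union of compact intervals on which $\rho\le R$, and put $\rho_S=\rho\mathbf 1_S$. Given an offset $\theta\in(0,1)$, the *quantiles* $s_1<\dots<s_r$ are the points where the running integral of $\rho_S$ first reaches $i-\theta$.

The quantiles are at least $1/R$ apart. Their *discrepancy* is at most 1, meaning that their number in any interval differs from the integral of $\rho_S$ over it by at most 1.

For $\tau\in\{2,4\}$, let $\Phi_\tau(s)=\log\coth(|s|/\tau)$. Any finite set $\{s_i\}$ of discrepancy at most 4 satisfies, for real $\xi$,

$$
\sum_i\Phi_\tau(\xi-s_i)\ge(\Phi_\tau*\rho_S)(\xi)-O(\log R). \tag{22}
$$

The reverse inequality, with $+O(\log R)$, holds if no $s_i$ is closer to $\xi$ than $1/(2R)$.

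To see this, write the sum as $\int_0^\infty n(y)|\Phi_\tau'(y)|\,dy$, where $n(y)$ counts the points in $[\xi-y,\xi+y]$. The convolution has the same form, with $n(y)$ replaced by $\int_{\xi-y}^{\xi+y}\rho_S\le2Ry$. Over $y\ge1/(2R)$, the two integrals differ by at most $4\Phi_\tau(1/(2R))=O(\log R)$. Over $y<1/(2R)$, the second is at most 1 because $|\Phi_\tau'(y)|\le1/y$. The first is nonnegative there, and zero under the separation condition.

Since $\Phi_\tau$ has integral $\tau\pi^2/4$ and decays as $e^{-2|s|/\tau}$,

$$
(\Phi_\tau*\rho_S)(\xi)\le(\Phi_\tau*\rho)(\xi)=\frac{\tau\pi^2}4\rho(\xi)+O(1). \tag{23}
$$

## Appendix C

### A. The Beams

Let $h_0=(\ell-3L)^+$ and $2H_0=h_0+C_1\log R$, with $C_1$ to be chosen. Start from the elliptic beams in (10), with $G$ and $\beta$ as in App. A. If $\ell\ge6L$, then $H_0\ge\ell/4$. Otherwise, $\ell\log\ell=O(L\log L)$. Either way, these beams number at most

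$$
\alpha+\pi^{-2}(h_0L-\ell\log\ell)+O(\mathcal E).
$$

Extend $h$ by constants outside $[0,L]$, and apply App. B with

$$
\rho(s)=\frac{h(L-|s|)-h_0}{2\pi^2}\in[0,L],\qquad S=\{|s|\le L+2\log L\}.
$$

Add beams at $\beta\tanh(s_i/2)$, choosing the offset so that none coincides with an elliptic beam. There are $r=\pi^{-2}(\int_0^Lh-h_0L)+O(L\log L)$ of them, so the total obeys (11).

### B. The Loss

Let $\|v\|\le1$ with $v$ orthogonal to all the beams. With $z=\beta\tanh(s/2)$, set

$$
\Pi(s)=\prod_{i=1}^r\tanh\frac{s-s_i}4,\qquad U(s)=\frac{F_v(z)}{G(z)\Pi(s)}.
$$

Put $\vartheta=R^{-2}$. The function $U$ is analytic in $|\operatorname{Im}s|\le\pi-\vartheta$. It is bounded there, since $|G|\to\cosh H$ and $|\Pi|\to1$ as $\operatorname{Re}s\to\pm\infty$. On the lines $s=\xi\pm j(\pi-\vartheta)$, three estimates hold.

First, each factor of $\Pi$ has squared modulus at least $\frac{1-\sin(\vartheta/2)}{1+\sin(\vartheta/2)}\ge1-\vartheta$. As $r=O(R^2)$, this gives $|\Pi|\ge c$.

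Second, (21) gives $|G|\ge c\,e^{\pi\alpha|y|+H_0}$.

Third, $|y|=\beta\sin\vartheta/(\cosh\xi-\cos\vartheta)\ge c\vartheta e^{-|\xi|}$. The Cauchy–Schwarz inequality and the growth condition on $M$ then give

$$
e^{-2\pi\alpha|y|}|F_v(z)|^2\le\int e^{-4\pi\alpha|y|(1/2-|t|)}d\mu\le CM\Big(\frac1{\alpha|y|}\Big)\lessapprox M\Big(\frac{e^{|\xi|}}\alpha\Big).
$$

Hence $|U|^2\lessapprox e^{-2H_0}M(e^{|\xi|}/\alpha)$ on both lines. The logarithm of this majorant is 2-Lipschitz in $\xi$, and the Poisson kernel of the strip decays exponentially. Since $\log|U|$ is subharmonic, the same bound holds at real $s=\xi$.

Now let $f=\beta\tanh(\xi/2)\in I$. From $e^{-|\xi|}=(\beta-|f|)/(\beta+|f|)$ and $\beta-\frac12\asymp H_0/\alpha$,

$$
|\xi|\le L+O(1),\qquad L-|\xi|=\log d+O(\log R).
$$

The part of $(\Phi_4*\rho)(\xi)$ that comes from outside $S$ is $O(Le^{-\log L})=O(1)$. Thus (22) and (23) give $|\Pi(\xi)|^2\lessapprox e^{h_0-h(\log d)}$. As $|G(f)|\le1$,

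$$
|F_v(f)|^2\lessapprox R^{-C_1}M(1/d)\,e^{-h(\log d)}.
$$

The power of $R$ hidden in $\lessapprox$ does not depend on $C_1$, so a large $C_1$ proves (12).

## Appendix D

The minimum of $\int\nu\Lambda$ over $V$ is the least squared error, with weight $w(t)\nu(f)$, of a rank-$K$ approximation to $e^{j2\pi\alpha ft}$. Exchanging $t$ with $f$, and $\sigma$ with $L-\sigma$, turns (ii) into (i). It thus suffices to treat (i). The plan is to build a large space of vectors $v$ whose transforms (4) are all large in the band.

### A. Sampling the Band

Let $n=\lfloor\alpha/2\rfloor-1$. Let $x$ range over the integers and half-integers in $(-n,n)$, and put $d(x)=n-|x|$. Split $\nu=\nu_1+\nu_2$, where $\nu_2=\nu/2$ if $\log(\alpha u)\in\Sigma$ and $\nu_2=0$ otherwise. By (i), $\nu_1\ge\nu_0$.

For $\theta\in[0,1)$, let $\omega_x=\alpha^{-1}\nu_1(\frac{x+\theta}\alpha)$ at integers and $\omega_x=\alpha^{-1}\nu_2(\frac{x+\theta}\alpha)$ at half-integers. Averaging over $\theta$ shows that some $\theta$ satisfies

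$$
\int_I\nu\Lambda\ge\sum_x\omega_x\,\Lambda\Big(\frac{x+\theta}\alpha\Big). \tag{24}
$$

After multiplying $V$ by $e^{-j2\pi\theta t}$, the losses on the right are evaluated at $x/\alpha$. The weights obey $\omega_x\ge\nu_0/\alpha$ at integers. They also obey

$$
\omega_x\ge cB\alpha^{-b}d(x)^{b-1} \tag{25}
$$

at integers, and at half-integers for which $\log d(x)$ lies in $\Sigma$ by a margin $C$.

### B. A Test Space

Remove from $\Sigma$ a length $\log(C_2R)$ at its lower end and a length $C_2$ at its upper end, and call the closure of the result $\Sigma'$. Here $C_2$ is a large constant. Apply App. B with

$$
\rho(s)=\frac{\big(h(L-|s|)-C_3\log R\big)^+}{2\pi^2},\qquad S=\{s:L-|s|\in\Sigma'\},
$$

where $C_3$ is chosen last. Since $h\le\ell+O(1)$ on $\Sigma$, the number of quantiles satisfies

$$
\frac1{\pi^2}\Big(\int_\Sigma h-\ell\log\ell\Big)-O(\mathcal E)\le r=O(R^2). \tag{26}
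$$

Put $d_i=\alpha e^{-|s_i|}\ge C_2R$ and $n_i=\lceil d_i/R^2\rceil$. Let $P_i$ consist of the $n_i$ integers nearest to $n\coth(s_i/2)$, and $Q_i$ of the $n_i$ half-integers nearest to $n\tanh(s_i/2)$. The set $P_i$ lies outside $[-n,n]$ and $Q_i$ lies inside, both at distances between $d_i/4$ and $4d_i$ from the nearer endpoint. In particular, (25) holds on $Q_i$.

The coordinate $s(x)=\log|\frac{n+x}{n-x}|$ has derivative $O(1/d_i)$ near these sets. So $|s(x)-s_i|\le\delta_i$ on $P_i\cup Q_i$, with $\delta_i=C(R^{-2}+d_i^{-1})$. For large $C_2$,

$$
\delta_i\le\frac1{4R},\qquad\sum_i\delta_i=O(1), \tag{27}
$$

where $\sum d_i^{-1}$ is bounded by a geometric series because the $s_i$ are $1/R$ apart. The sets $P_i$ are therefore disjoint. The functions

$$
\psi=\psi_0+\sum_{k=1}^r\Gamma_kD_k,\qquad \psi_0=\sum_{|p|<n}\gamma_p(-1)^pe^{-j2\pi pt},\qquad D_k=\frac1{n_k}\sum_{p\in P_k}(-1)^pe^{-j2\pi pt}
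$$

form a space of dimension $2n-1+r$. For $v=\bar\psi/w$, one has $\|v\|^2=\int_I|\psi|^2/w=:\|\psi\|_*^2$ and

$$
F(x):=F_v\Big(\frac x\alpha\Big)=\frac{\sin\pi x}\pi\Bigg(\sum_{|p|<n}\frac{\gamma_p}{x-p}+\sum_k\frac{\Gamma_k}{n_k}\sum_{p\in P_k}\frac1{x-p}\Bigg). \tag{28}
$$

Suppose that $\sum_x\omega_x|F(x)|^2\le1$. The aim is to bound $\|\psi\|_*$. Since $|F(p)|=|\gamma_p|$ for $|p|<n$,

$$
\|\psi_0\|_*^2\le w_0^{-1}\sum|\gamma_p|^2\le\lambda^{-1}. \tag{29}
$$

Summing the geometric series gives $|D_k|\le\min(1,C/(n_ku))$, hence $|D_k|^2\le C(n_ku)^{a-2}$ and

$$
\|D_k\|_*^2\le CA^{-1}n_k^{a-2}\int_Iu^{-1}\lessapprox A^{-1}d_k^{a-2}. \tag{30}
$$

To bound $\Gamma$, let $\bar{\mathbf C}$ be the $r\times r$ matrix whose $(i,k)$ entry is the average of $1/(p-x)$ over $x\in Q_i$ and $p\in P_k$. The average of $1/|x-p|$ over $Q_i$ is $\lessapprox1/(d_i+d(p))$ for $|p|<n$. Indeed, it is always $O(n_i^{-1}\log2n_i)$, and $|x-p|\ge d(p)/2$ when $d(p)>8d_i$. Dividing (28) by $\sin\pi x=\pm1$ and averaging over $Q_i$ then yields

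$$
|[\bar{\mathbf C}\Gamma]_i|\lessapprox\frac1{n_i}\sum_{x\in Q_i}|F(x)|+\sum_{|p|<n}\frac{|\gamma_p|}{d_i+d(p)}\lessapprox\Big(\frac{\alpha^b}{Bd_i^b}\Big)^{1/2}. \tag{31}
$$

The last step uses the Cauchy–Schwarz inequality, (25), and $(d_i+d)^2\ge d_i^bd^{2-b}$.

### C. Inverting the Averaged Cauchy Matrix

Select $x_i\in Q_i$ and $p_k\in P_k$, and put $\xi_i=s(x_i)$ and $\zeta_k=s(p_k)$. By (27), both sequences increase in steps of at least $1/(2R)$ and have discrepancy at most 3. The matrix $\mathbf C=[1/(p_k-x_i)]$ has entries

$$
\frac{\sinh(\zeta_k/2)\cosh(\xi_i/2)}n\,[\mathbf S]_{i,k},\qquad[\mathbf S]_{i,k}=\operatorname{sech}\frac{\zeta_k-\xi_i}2,
$$

and the prefactor has modulus $\asymp(d_id_k)^{-1/2}$. Cauchy's determinant formula gives

$$
\det\mathbf S=\frac{\prod_{i<k}\sinh\frac{\xi_k-\xi_i}2\,\sinh\frac{\zeta_k-\zeta_i}2}{\prod_{i,k}\cosh\frac{\zeta_k-\xi_i}2}>0 .
$$

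Applying it to the cofactors as well,

$$
|[\mathbf S^{-1}]_{k,i}|=\frac{\prod_m\cosh\frac{\zeta_m-\xi_i}2\ \prod_m\cosh\frac{\zeta_k-\xi_m}2}{\cosh\frac{\zeta_k-\xi_i}2\ \prod_{m\ne i}\big|\sinh\frac{\xi_m-\xi_i}2\big|\ \prod_{m\ne k}\big|\sinh\frac{\zeta_m-\zeta_k}2\big|}.
$$

Replace $\zeta_m$ by $\xi_m$ in the first product of the numerator, and $\xi_m$ by $\zeta_m$ in the second. This costs a bounded factor, by (27) and because $\log\cosh$ is Lipschitz. What remains are two products of hyperbolic cotangents. The reverse of (22), together with (23), gives

$$
|[\mathbf S^{-1}]_{k,i}|\lessapprox e^{-|s_i-s_k|/2}\,e^{\pi^2(\rho(s_i)+\rho(s_k))/2}.
$$

The quantiles lie in the closure of $\{\rho>0\}$, so $e^{2\pi^2\rho(s_i)}=R^{-C_3}AB\lambda^{-1}\alpha^{-b}d_i^{b-a}$. Therefore

$$
|[\mathbf C^{-1}]_{k,i}|\lessapprox R^{-C_3/2}\Big(\frac{AB}{\lambda\alpha^b}\Big)^{1/2}(d_id_k)^{(2+b-a)/4}\,e^{-|s_i-s_k|/2}. \tag{32}
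$$

This bound passes to $\bar{\mathbf C}$ by the composition argument of total positivity [15]. Select all the $x_i$ and $p_k$ independently and uniformly. Each term of a minor involves each selection at most once, so every minor of $\bar{\mathbf C}$ is the expectation of the same minor of $\mathbf C$. The sign of $\det\mathbf C$ does not depend on the selection. By Cramer's rule, $[\bar{\mathbf C}^{-1}]_{k,i}$ is then a convex combination of the values of $[\mathbf C^{-1}]_{k,i}$.

### D. Counting Dimensions

Combining (30)–(32),

$$
|\Gamma_k|\,\|D_k\|_*\lessapprox R^{-C_3/2}\lambda^{-1/2}\sum_ie^{-|s_i-s_k|/2}\Big(\frac{d_i}{d_k}\Big)^{(2-a-b)/4}.
$$

Every summand is at most 1, because $|2-a-b|\le2$ and $|\log(d_i/d_k)|\le|s_i-s_k|$. The hidden power of $R$ does not depend on $C_3$. For a large $C_3$, (29) therefore gives $\|\psi\|_*\le\lambda^{-1/2}(1+\frac1{r+1})$.

By homogeneity, every test function with $\|\psi\|_*=1$ has $\sum\omega_x|F(x)|^2\ge\lambda(1-\frac2{r+1})$. If $\Gamma=0$, the sum is at least $\lambda$ by (29).

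The test functions with $v\perp V$ form a space of dimension at least $2n-1+r-K$. It has an orthonormal basis in which all but at most $r$ members have $\Gamma=0$. By Bessel's inequality and (24),

$$
\int_I\nu\Lambda\ge\lambda\,(2n-3+r-K),
$$

and (26) proves (16).

## Appendix E

Put $u_0=e^{-L_*}=\max(\epsilon^{1/a},1/\alpha)$ and $y_\epsilon=(1-m(\epsilon))/2\asymp\epsilon^{1/a}$. Since $w\le2$, one has $m(\epsilon)\ge(1-\epsilon)/2$.

### A. Sufficiency

If $\alpha y_\epsilon\le32$, call the whole array the *core*. Otherwise, the core consists of the elements at depth at least $y_\epsilon-2/\alpha$, and the others form the *rim*.

The core occupies a window of $\alpha'=\alpha\,m(\epsilon)+O(1)$ symbols, with $\alpha/4\le\alpha'\le\alpha$. By Sec. V-A, the restriction of $\mu$ to it admits $M(y)=C(y+1/\alpha)(y+u_0)^{a-1}$ in Proposition 1. Take $h=h_*$, continued by $h_*(L_*)=0$ if $L_*<L$. The number of beams is then at most the right side of (17). With $d=\alpha u(f)$, the core contributes a loss of at most

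$$
CL^{-2}\epsilon\,\min\big\{(u_0d)^{-b},(u_0d)^{-1}\big\}. \tag{33}
$$

Let $\lambda=\epsilon/(\alpha u_0)\le\epsilon$. For $b=1$, the average of (33) is $O(\lambda/L)$. For $b=0$, its maximum is $O(\epsilon/L^2)$. This finishes the proof when there is no rim.

Otherwise, $u_0\asymp y_\epsilon$. The mass of the rim is at most the $w$-mass at depth below $y_\epsilon-1/\alpha$, which is at most $\epsilon-c\lambda$. Give the rim one chain with arbitrary phases. Its loss is at most its mass, and this settles $b=1$.

For $b=0$, the slack $c\lambda$ absorbs (33) when $d>\alpha/32$. To handle smaller $d$, carve out of the rim, at depths between $y_\epsilon/4$ and $y_\epsilon/2$, disjoint slabs of widths $\delta=2^{-i}y_\epsilon$ for all $i\ge3$ with $\delta\ge4/\alpha$. Do so at both ends of the window. Treat each slab as a subarray with a single MRT beam, tuned to $f=\frac12$ at one end and to $f=-\frac12$ at the other. This costs $O(L)$ chains.

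A slab has mass at least $c\epsilon\delta/u_0$. If $\delta\le1/(4d)$ and its beam is tuned to the band edge nearest to $f$, the phase error about its center is at most $\pi/4$. At least half of its mass is then recovered. For $d\le\alpha/32$, there is such a slab with $\delta\asymp\min(u_0,1/d)$. It recovers $c\epsilon\min\{1,(u_0d)^{-1}\}$, which exceeds (33). Merging the subarrays as in Sec. III-B completes the design.

### B. Necessity for Continuous Apertures

Suppose that $K$ chains meet the criterion for $d\mu=w\,dt$, where now $\epsilon\le\frac34$.

*Case $\epsilon\le\alpha^{-a}$.* Here $L_*=L$. Delete the depths below $1/\alpha$ and rescale the rest to $I$. This lowers $\alpha$ by 2 and leaves a weight of at least $cu^{a-1}$. Apply Proposition 2(i) with

$$
A=c,\quad w_0=c\alpha\epsilon,\quad \nu=u^{b-1},\quad B=1,\quad \nu_0=\tfrac12,\quad \Sigma=[0,\log(\alpha-2)].
$$

Then $\lambda\asymp\epsilon$ and $h=h_*+O(1)$. The criterion gives $\int\nu\Lambda\le2L\epsilon$, so (16) yields the lower bound in (17).

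*Case $\epsilon>\alpha^{-a}$.* Let $w_0\asymp u_0^{a-1}$ be the value of $w$ at depth $y_\epsilon$, and let $\lambda=w_0/\alpha\asymp\epsilon/(\alpha u_0)$. Take

$$
\nu=1+\frac{1-b}{\alpha u_0u},\qquad\nu_0=1,\qquad B=(\alpha u_0)^{b-1}.
$$

The criterion gives $\int\nu\Lambda\le\epsilon+O(L\lambda)$. Now decompose

$$
w=\int_0^1w_\zeta\,d\zeta,\qquad w_\zeta=\max(w,w_0)\,\mathbf 1\{w>\zeta w_0\}.
$$

By (3), the loss under $w$ is at least the average of the losses under the $w_\zeta$. Each $w_\zeta$ is supported on a centered interval of length $m_\zeta\ge m(\epsilon)\ge\frac18$, and

$$
\int_0^1m_\zeta\,d\zeta=\int_I\min(w/w_0,1)=m(\epsilon)+\epsilon/w_0 .
$$

Rescale that interval to $I$. This multiplies both $\alpha$ and the weight by $m_\zeta$, so $\lambda$ is unchanged. Because $u_0\ge1/\alpha$, the rescaled weight is at least $cu^{a-1}$. With $A=c$, (15) becomes $h=h_*+O(1)$.

Take $\Sigma=[0,L_*-C]$. For $b=0$, condition (i) holds. For $b=1$ and $a=2$, condition (ii) holds, since (13) is at least twice the depth while $w_0\le Cu_0$. For $a=b=1$, the profile $h_*$ vanishes and $\Sigma=\emptyset$ is used instead. Averaging (16) over $\zeta$,

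$$
\epsilon+O(L\lambda)\ge\lambda\Big[\alpha\,m(\epsilon)+\frac{\alpha\epsilon}{w_0}-K+\frac1{\pi^2}\Big(\int_0^{L_*}h_*-\ell\log\ell\Big)-O(\mathcal E)\Big].
$$

As $\lambda\alpha\epsilon/w_0=\epsilon$, the lower bound in (17) follows.

### C. Necessity for Finite Arrays

If $\ell\ge c\alpha$, the right side of (17) is $O(\ell)$ and there is nothing to prove. Otherwise, a design for the finite array is interpolated into one for a slightly smaller continuous aperture.

Let $J=\lceil2R\rceil$. Let $\hat\chi$ be the convolution of $\mathbf 1_{[-3/4,3/4]}$ with the probability density proportional to $(\frac{\sin8f}{8f})^{2J}$. Its inverse Fourier transform $\chi$ is supported in $[-3J,3J]$. Moreover, $\hat\chi\ge0$ everywhere, $\hat\chi\ge1-O(2^{-J})$ on $I$, and $\sum_k\hat\chi(f+k/\Delta)\le1$ for $\Delta\le\frac12$.

On a grid $\{y_n\}$ of spacing $\Delta$, define $\mathcal IE(y)=\Delta\sum_nE_n\chi(y-y_n)$. By Parseval's identity, $\int|\mathcal IE|^2\le\Delta\sum|E_n|^2$. By Poisson summation, $\mathcal I$ reproduces $e^{j2\pi fy}$, $f\in I$, to within $O(2^{-J})=O(\epsilon/\alpha)$ at points more than $3J$ inside the grid.

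Apply $\mathcal I$ to $V$ along each axis of (2), or along the only axis for a ULA. Then restrict to the aperture shrunk by the factor $1-CJ/\alpha$, which preserves $\eta$. The result is a $K$-chain design for a continuous aperture of $\alpha-O(R)$ symbols, with loss at most $\epsilon(1+O(R/\alpha))$ under the same criterion. Since $\epsilon|m'(\epsilon)|$ is bounded, these changes alter the right side of (17) by $O(\mathcal E)$.

## Appendix F

Put $x=\alpha f$ and $x_k=k-\frac{K-1}2$ for $k\in\mathbb Z$, and let $d=\big||x|-K/2\big|\ge1$.

If $|x|<K/2$, expand $e_f$ in the orthonormal basis $\{e^{j2\pi x_kt}\}$ of $L^2(I)$ and keep the $K$ available terms. Since $w\le2$,

$$
\Lambda(f)\le\frac2{\pi^2}\sum_{k\notin[0,K-1]}\frac1{(x-x_k)^2}\le\frac Cd .
$$

If $|x|>K/2$, take $v=\sum_{k=0}^{K-1}\gamma_ke^{j2\pi x_kt}$ with $\int|v|^2w=1$. Since $|v|^2\le K\|\gamma\|^2$, the depths below $1/(4K)$ hold at most half of $\int_I|v|^2=\|\gamma\|^2$. Elsewhere $w\ge1/(2K)$, so $\|\gamma\|^2\le4K$. The Fourier transform of (13) is a product of two sinc functions and decays quadratically. By the Cauchy–Schwarz inequality, $|F_v(f)|^2\le CK/d^3$, hence $g(f)/N\le\min(1,CK/d^3)$.

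Integrating over $|x|\le\alpha/2$ and dividing by $\alpha$ gives (19).

## Appendix G

### A. Sufficiency

If $\alpha\le\ell$, widen the window to $\ell$ symbols. By (9) and (10), $O(\ell)$ chains suffice.

If $\alpha\ge\ell^3/\epsilon$, divide the window into $\lceil2/\epsilon\rceil$ equal slabs. One of them has mass at most $\epsilon/2$, and it is given a single chain. Serve the elements on each side of it with an elliptic beamspace of relative loss at most $\epsilon/2$, widening any side shorter than $\ell$ symbols. By (10) and Sec. III-B, the total is at most $\alpha-\epsilon\alpha/3+O(\ell L)$. For small $\epsilon$, this is below $\alpha$.

In the remaining range, $L\le\ell+3\log\ell$ and $\mathcal E=O(\ell\log\ell)$. For uniform arrays, the upper bound in (20) follows from Theorem 2 and

$$
\ell L_*-\frac{a+b}2L_*^2\le\frac{\ell^2}{2(a+b)}. \tag{34}
$$

For arbitrary arrays, apply Proposition 1 with $M=1$ and $h(\sigma)=(\ell-b(L-\sigma))^+$. Then $\Lambda\le L^{-2}\epsilon u^{-b}$, which meets the criterion. The integral of $h$ is $\ell L$ for $b=0$ and at most $\ell^2/2$ for $b=1$, as required.

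### B. Necessity

For uniform arrays, take $L=\ell/(a+b)$. Then $L_*=L$, equality holds in (34), and $\alpha(1-m(\epsilon))=O(\alpha\epsilon^{1/a})=O(1)$. Theorem 2 gives the lower bound.

For arbitrary arrays, take $\alpha=1/\epsilon$ and the probability density $w$ proportional to $1+1/(Lu)$. Apply Proposition 2(i) with

$$
a=0,\quad A=c/L,\quad w_0=c,\quad\nu=u^{b-1},\quad B=1,\quad\nu_0=\tfrac12,\quad\Sigma=[0,L].
$$

Here $\lambda\asymp\epsilon$ and $\int_\Sigma h=\ell^2/(1+b)-O(\ell\log\ell)$. Consequently, $\int\nu\Lambda\ge2\epsilon\int\nu$ for every design with

$$
K\le\alpha+\frac{\ell^2}{(1+b)\pi^2}-C\ell\log\ell .
$$

It remains to pass to a finite array. The minimum of $\int\nu\Lambda$ equals $\int\nu$ minus the sum of the $K$ largest eigenvalues of the kernel $\int e^{j2\pi\alpha(f-f')t}d\mu(t)$ on $L^2(\nu\,df)$. Place $N$ delays at the quantiles of $w$. As $N\to\infty$, the kernel converges uniformly, and so those eigenvalues converge. For large $N$, every design with that many chains has $\int\nu\Lambda>\epsilon\int\nu$ and violates the criterion.

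## References

[1] H. Do, N. Lee, R. W. Heath Jr., and A. Lozano, "Hybrid arrays: How many RF chains are required to prevent beam squint?" arXiv:2310.07101, 2023.

[2] A. Hussain, A. Abdallah, A. Celik, and A. M. Eltawil, "RF chain count to mitigate beam split in wideband hybrid arrays: From far-field to near-field," arXiv:2610.05876, 2026.

[3] C. DeLude, S. Karnik, M. Davenport, and J. Romberg, "Broadband beamforming via linear embedding," arXiv:2206.07143, 2022.

[4] J. H. Brady and A. M. Sayeed, "Wideband communication with high-dimensional arrays: New results and transceiver architectures," in *Proc. IEEE ICC Workshops*, 2015.

[5] H. J. Landau and H. Widom, "Eigenvalue distribution of time and frequency limiting," *J. Math. Anal. Appl.*, vol. 77, 1980.

[6] A. Bonami and A. Karoui, "Spectral decay of time and frequency limiting operator," *Appl. Comput. Harmon. Anal.*, vol. 42, 2017.

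[7] S. Karnik, J. Romberg, and M. A. Davenport, "Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences," *Appl. Comput. Harmon. Anal.*, vol. 55, 2021.

[8] A. Kulikov and M. Dam Larsen, "Sharp estimates for eigenvalues of localization operators with applications to area laws," arXiv:2603.23832, 2026.

[9] A. Azimifard, "Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds," arXiv:2608.15808, 2026.

[10] F. Sohrabi and W. Yu, "Hybrid digital and analog beamforming design for large-scale antenna arrays," *IEEE J. Sel. Topics Signal Process.*, vol. 10, 2016.

[11] N. Hale and L. N. Trefethen, "New quadrature formulas from conformal maps," *SIAM J. Numer. Anal.*, vol. 46, 2008.

[12] D. J. Newman, "Rational approximation to $|x|$," *Michigan Math. J.*, vol. 11, 1964.

[13] T. Ganelius, "Rational approximation in the complex plane and on the line," *Ann. Acad. Sci. Fenn. Ser. A I Math.*, vol. 2, 1976.

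[14] A. Kulikov, "Sharp estimates for eigenvalues of localization operators before the plunge region," arXiv:2603.07407, 2026.

[15] S. Karlin, *Total Positivity*. Stanford University Press, 1968.
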